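# Exact Transverse Depinning of a Rapidly Sliding Elastic String in Random Pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transverse response of an infinite bead-spring string that slides along its own length at speed $v$ over randomly placed parabolic traps, with the longitudinal bead spacing held fixed. We prove that at high speed the transverse depinning threshold is nonzero and decays as $v^{-4}$, and we find its exact prefactor. Above threshold the transverse velocity is, to leading order, the excess force divided by the damping. The barrier comes from a narrow hysteresis loop in the motion of beads that graze the rim of a trap.

---

Vortex lattices, charge-density waves, polymers and frictional contacts can all be made to slide over a frozen random substrate. Fast motion averages out much of the disorder, but not all of it. Giamarchi and Le Doussal [1] argued that the particles of a sliding lattice follow static channels, and that a finite force is needed to push these channels sideways. Simulations of vortex lattices show such a threshold [2,3]. Reichhardt and Olson [4] found it for a single string driven along its length through parabolic traps, where depinning proceeds by running kinks.

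Several laws have been proposed for the decay of the threshold with the sliding speed $v$. The collective pinning estimate of Ref. [1] is $v^{-2/(3-d)}$, which becomes $1/v$ for a string. An inverse dependence was also reported for two-dimensional lattices [3], and an exponential decay was predicted for charge-density waves [5]. The string data of Ref. [4] were fitted by the power $-2/3$ of the excess longitudinal drive. These results are numerical or heuristic. The rigorous work known to us concerns interfaces driven along their normal. It establishes pinning [6], ballistic motion [7,8], and the order of magnitude of the threshold for dilute obstacles [9].

In this work we derive the high-speed threshold and velocity-force curve of the sliding string. We keep the beads, springs and overlapping random traps of Ref. [4]. As in Ref. [1], we retain only the transverse displacements. Three ideas are borrowed. Computing a pinning force from the hysteresis loop of one defect goes back to Labusch [10] (see also Ref. [11]). Building a global barrier from local ones by percolation follows Ref. [6]. A linear velocity law caused by the transport of excess slope was predicted for tilted interfaces by Tang, Kardar and Dhar [12].

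Bead $j\in\mathbb Z$ has longitudinal position $y_j=ja+vt$, and its transverse position obeys

$$\gamma\dot x_j=\kappa(x_{j+1}-2x_j+x_{j-1})+F(y_j,x_j)+f,\qquad F=-\frac{f_p}{r_p}\sum_i(x-X_i)\chi_i. \tag{1}$$

Here $f$ is the transverse drive, and the trap centers $(Y_i,X_i)$ form a Poisson process of density $n$. The factor $\chi_i$ is $1$ within distance $r_p$ of center $i$ and $0$ beyond it. On the rim it may take any value in $[0,1]$.

A solution is a family of locally absolutely continuous functions satisfying (1) for almost all $t\ge0$, with bounded initial data and at most polynomial growth in $j$ on bounded time intervals. Solutions exist by smoothing and compactness, since $F$ almost surely grows at most logarithmically. We do not need uniqueness. Define

$$f_c(v)=4\,n r_p^2\,\kappa a\left(\frac{f_p}{\gamma v}\right)^{4}. \tag{2}$$

**Theorem.** *Fix positive $n,r_p,f_p,\kappa,a,\gamma$. For every $\lambda\ge0$ and $\tau>0$ there is a $v_0$ such that, for $v>v_0$ and $f=\lambda f_c(v)$, the following holds almost surely for every solution.*

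*(a) If $\lambda<1$, the string is transversely pinned: there is a finite $A$ such that $|x_j(t)|\le A\ln(2+|y_j(t)|)$ for all $j$ and $t$.*

*(b) If $\lambda\ge1$, then for every $j$,*

$$\limsup_{t\to\infty}\left|\frac{\gamma x_j(t)}{t}-(f-f_c)\right|\le\tau f_c .$$

*With the same $v_0$, (a) holds for all smaller $|f|$, and the lower bound on the velocity given by (b) holds for all larger $f$.*

In case (a) the displacement at any fixed place on the substrate stays bounded forever. The end of pinning and the onset of ballistic motion therefore both occur at $(1+o(1))f_c(v)$. The traps need not be dilute.

From now on $\gamma=r_p=f_p=1$, and

$$\varepsilon=1/v,\qquad f=\phi\varepsilon^4,\qquad \phi_c=4n\kappa a,\qquad \phi_\pm=\phi\pm\phi_c,$$

with $\phi$ fixed and of either sign. Constants $C$ do not depend on $v$, which is always taken large. We write $A\lesssim B$ for $A\le(\ln v)^CB$, and set $M=\ln^2v$ and $\eta=\varepsilon^{10}$. Points are written $(y,x)$, and $x$ is called the height.

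The mechanism is simple. A bead that just touches a rim is drawn into the trap and leaves it displaced by $2\varepsilon^2$. It then pulls on the next bead for a time $a\varepsilon$, moving it by

$$b_0=2\kappa a\varepsilon^3$$

before that bead reaches the trap. If the undisturbed path clears the rim by less than $b_0$, each bead copies its predecessor: all are caught, or all miss. A bead meets such rims on a given side at rate $nvb_0$, which suggests a holding force $nvb_0\cdot2\varepsilon^2=\phi_c\varepsilon^4$. The proof must isolate this effect from the much larger deflections, of order $\varepsilon$, caused by ordinary traps.

We begin by replacing $F$ with a locally Lipschitz force $F^+\ge F$. Let $\chi_i$ fall linearly from $1$ to $0$ over the distances $[1-\eta,1]$ when $x>X_i$, and over $[1,1+\eta]$ when $x<X_i$. The path $u_j(y)=x_j(\varepsilon(y-ja))$ of bead $j$ then satisfies

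$$u_j'\le\varepsilon\{\kappa[u_{j+1}(y+a)+u_{j-1}(y-a)-2u_j]+F^+(y,u_j)+f\}. \tag{3}$$

We prove only upper bounds, and we use only this inequality. The bounds thus remain valid when $f$ is decreased. Lower bounds follow by the reflection $x\to-x$.

Next we cut the substrate into blocks that end in gaps free of traps. Put $\ell=14a+2$. The block with origin $(0,0)$ has length $L$, the least number $L\ge\ln v$ for which $(L-\ell,L+\ell]\times[-3,3]$ contains no center. Its traps are the $N$ centers in $(\ell,L-\ell]\times[-3,3]$. Given the $Y_i$, the $X_i$ are independent and uniform on $[-3,3]$. Since $L+\ell$ is a stopping time,

$$\mathbb EN=6n\,\mathbb EL. \tag{4}$$

A block is *regular* if $L,N\le M$. Because $L-\ln v$ has an exponential tail, irregular blocks contribute less than any power of $\varepsilon$ to the probabilities and moments used below. The deterministic estimates concern regular blocks.

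A *channel* is a Lipschitz function $w$ with $|w|\le1$, equal to $0$ for $y\le0$ and constant for $y\ge L$, that satisfies on $[0,L]$

$$w'=\varepsilon\Big[\kappa\Delta w+\sum_{i=1}^Ng_i\Big]+e,\qquad g_i=-(w-X_i)\chi_i. \tag{5}$$

Here $\Delta w=w(y+a)-2w(y)+w(y-a)$. The function $\chi_i(y)\in[0,1]$ must equal $1$ when $(y,w)$ is closer than $1-\eta$ to center $i$, and $0$ when it is farther than $1+\eta$. The residual $e$ must obey $\|e\|_\infty\le\varepsilon$ and $\|e\|_1\le\varepsilon^{3.9}$. Every channel has $|w'|\lesssim\varepsilon$. The channels form a compact set that depends upper semicontinuously on the centers, so the extrema used below are measurable.

To construct a channel, let $\Phi w$ solve

$$u'=\varepsilon\{\kappa[w(y+a)+w(y-a)-2u]+F^+(y,u)+f+\varepsilon^{9/2}\},\qquad u(0)=0,$$

on $[0,L]$ with the traps of the block, and extend it by constants. The map $\Phi$ is continuous and order preserving, and it sends $\{|w|\le1\}$ into functions of slope $\lesssim\varepsilon$. Its iterates from $-1$ increase to a least fixed point $\underline w$, which is a channel. Let $\overline w$ be obtained by reflecting the centers, performing this construction, and reflecting back. It is the greatest fixed point of the reflected map.

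We need some stability estimates. Define the *margin* of $w$ at trap $i$ by $m_i(w)=\big||w(Y_i)-X_i|-1\big|$, and put $D_i=(y-Y_i)^2+(w-X_i)^2-1$. Then $|D_i'-2(y-Y_i)|\le8\|w'\|_\infty$. Outside an interval of length $\lesssim\varepsilon$ about $Y_i$, the function $D_i$ is therefore monotone on each side, with $|D_i'|\ge|y-Y_i|$. For all $d>0$ it follows that

$$|\{y:|D_i|\le d\}|\lesssim\begin{cases}\varepsilon+\sqrt d&\text{always},\\ d/\sqrt{m_i}&\text{if }m_i\ge\varepsilon^{1.9}.\end{cases} \tag{6}$$

For the second bound, note that $|D_i(Y_i)|\ge m_i$. If $d\le m_i/2$, the set thus lies in $|y-Y_i|\ge\sqrt{m_i}/2$. For larger $d$ the first bound suffices.

Let a second curve $\tilde w$ be within $d\le2$ of $w$ on an interval. Its factor $\chi_i$ agrees there with that of $w$ unless $|D_i|\le C(d+\eta)$. On that interval, therefore,

$$\varepsilon\int|g_i-\tilde g_i|\lesssim\begin{cases}\varepsilon^2+\varepsilon\sqrt d&\text{always},\\ \varepsilon(d+\eta)/\sqrt{m_i}&\text{if }m_i\ge\varepsilon^{1.9}.\end{cases} \tag{7}$$

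Subtract two solutions of (5) with slopes $\lesssim\varepsilon$ and arbitrary residuals, and integrate. The spring term contributes $\lesssim\varepsilon\|w-\tilde w\|_\infty$, so

$$\|w-\tilde w\|_\infty\lesssim\varepsilon^2+\|e-\tilde e\|_1. \tag{8}$$

If all margins of $w$ are at least $\varepsilon^{1.9}$, the second bound in (7) gives instead

$$w-\tilde w=\int_0^y(e-\tilde e)+O\big(\varepsilon^{0.04}\|e-\tilde e\|_1+\eta\big). \tag{9}$$

Solutions are also very flat in the gaps. Let $o_k$ be the oscillation of $w$ on $I_k=[L-ka,L+ka]$. No trap acts on $I_{14}$, so $o_k\le C\varepsilon o_{k+1}+\int_{I_k}|e|$ for $k\le13$. Hence

$$o_1\le C\varepsilon^{13}+2\int_{I_{13}}|e|. \tag{10}$$

The same bound holds about $y=0$.

Call a regular block *grazing* if some channel has a margin at most $\varepsilon^{1.9}$, and *plain* otherwise. Define two exit heights,

$$T^-=\underline w(L),\qquad T^+=\begin{cases}T^-+\varepsilon^5\sqrt L&\text{in a plain block},\\ \max_w w(L)+\varepsilon^{3.8}&\text{in a grazing block},\end{cases}$$

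where the maximum is over channels. In an irregular block put $T^\pm=0$. The first height will bound a string that starts low, and the second a string with any history.

**Lemma 1.** *The event $G$ that the block is grazing has probability $\lesssim\varepsilon^{1.9}$, and*

$$\mathbb ET^\pm=(\phi_\pm+o(1))\,\varepsilon^5\,\mathbb EL .$$

*Proof.* Reflection preserves the law of the block and its type. In a plain block, (9) gives $\underline w(L)-\overline w(L)=(2\phi+o(1))\varepsilon^5L$, while $\underline w(L)$ and $\overline w(L)$ have opposite means. Once the bound on $\mathbb P(G)$ is known, plain blocks thus contribute $(\phi+o(1))\varepsilon^5\mathbb EL$ to both $\mathbb ET^\pm$.

Let $\Omega=\max_ww(L)-\min_ww(L)$, so that $\Omega\lesssim\varepsilon^2$ by (8). By the same symmetry, it remains to bound $\mathbb P(G)$ and to prove that

$$\mathbb E[\Omega;G]\quad\text{and}\quad\mathbb E[\overline w(L)-\underline w(L);G]\quad\text{both equal}\quad(2\phi_c+o(1))\varepsilon^5\mathbb EL. \tag{11}$$

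Let $z_i$ be the channel $\underline w$ of the block with trap $i$ deleted and $L$ unchanged. It does not depend on $X_i$. Suppose $m\ge\varepsilon^{1.9}$, and either $m_i(w)\le m$ or $m_i(z_i)\le m$. With $d=\|w-z_i\|_\infty$, trap $i$ acts on $w$ over a length $\lesssim\varepsilon+\sqrt{m+d}$. Treating its force as a residual in (8) gives

$$\|w-z_i\|_\infty\lesssim\varepsilon\sqrt m. \tag{12}$$

Thus $G$ requires $m_i(z_i)\le2\varepsilon^{1.9}$ for some $i$. This confines $X_i$ to two intervals of length $4\varepsilon^{1.9}$ and proves the bound on $\mathbb P(G)$.

Fix $i$, drop the index, and condition on everything except $X$. By symmetry we consider only the interval $\mathcal X$ on which $|z(Y)-X-1|\le2\varepsilon^{1.9}$, where $z$ passes near the top of the trap. Put

$$\rho=\varepsilon^{0.94},\qquad I=[Y-\rho,Y+\rho],\qquad J=\varepsilon\int_I\chi\le2\varepsilon^{1.94}.$$

Every channel satisfies $\|w-z\|_\infty\lesssim\varepsilon^{1.95}$. It feels the trap only on $I$, where $w-X=1+O(\varepsilon^{1.9})$. In terms of the clearance $h=w-X-\sqrt{1-(y-Y)^2}$, we have $\chi=1$ where $h<-2\eta$ and $\chi=0$ where $h>2\eta$.

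We will use the following ordering property. Suppose

$$q(y)=c+P(y)-\varepsilon\int_{Y-\rho}^y\chi$$

on $I$, with $\chi=1$ where $q<-r$ and $\chi=0$ where $q>r$. If $\tilde q$ is another such function with the same $P$, then

$$\tilde c>c+2r\quad\Longrightarrow\quad\tilde J\le J. \tag{13}$$

Indeed, while $\tilde q-q>2r$, the condition $\tilde\chi>0$ forces $\chi=1$. So $\tilde\chi\le\chi$, and $\tilde q-q$ cannot decrease.

We distinguish three cases, none of which depends on $X$.

(i) Suppose another trap $k$ has $m_k(z)<\varepsilon^{1.2}$. Deleting it too and applying (12) shows that this has probability $\lesssim\varepsilon^{1.2}$. Since $\int_{\mathcal X}\Omega\,dX\lesssim\varepsilon^{3.9}$, the contribution to $\mathbb E[\Omega;G]$ is $\lesssim\varepsilon^{5.1}$.

In the remaining cases every channel has margins at least $\varepsilon^{1.2}/2$ at the other traps. The second bound in (7) for those traps is then $\lesssim\varepsilon^{0.4}(d+\eta)$.

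(ii) Suppose another rim comes within $2\rho$ of $(Y,z(Y))$, and hence within $3\rho$ of $(Y,0)$. The expected number of such pairs of Poisson points in $[0,M]\times[-3,3]$ is $\lesssim\rho$. Subtracting the equations for $w$ and $z$ gives

$$\Big|w-z+\varepsilon\int_0^y\chi\Big|\lesssim\varepsilon^{2.35}.$$

So (13) applies with $c=-X$, $P=z-\sqrt{1-(y-Y)^2}$ and $r=\varepsilon^{2.3}$. The extreme values of $J$ over channels therefore satisfy $J_{\max}(X)\le J_{\min}(X+3r)$ whenever both arguments lie in $\mathcal X$. Integration gives $\int_{\mathcal X}(J_{\max}-J_{\min})\,dX\le6r\varepsilon^{1.94}$. Since $\Omega\le J_{\max}-J_{\min}+2r$, we obtain $\int_{\mathcal X}\Omega\,dX\le C\varepsilon^{4.2}$. This case contributes $\lesssim\varepsilon^{5.14}$.

(iii) Otherwise, the force of the other traps near $(Y,z(Y))$ is an affine function $F_0(x)$, independent of $y$. Put

$$s=\varepsilon[\kappa\Delta z(Y)+F_0(z(Y))],\qquad y_*=Y-s,\qquad b=z(Y)-X-1-s^2/2.$$

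On $I$ we have $z'=s+O(\varepsilon^{2.9})$ and $w'=s-\varepsilon\chi+e+O(\varepsilon^{2.9})$. Expanding the circle, with error $O(\rho^4)$, gives

$$h=c+\tfrac12(y-y_*)^2-\varepsilon\int_{Y-\rho}^y\chi+O(\varepsilon^{3.76}),\qquad c=b+(w-z)(Y-\rho). \tag{14}$$

Without the error term, a path with $c<0$ enters at $y_*-\sqrt{2|c|}$ and leaves at $y_*+\sqrt{2|c|}+2\varepsilon$. Its value of $J$ is

$$J_0(c)=2\varepsilon^2+2\varepsilon\sqrt{2|c|}.$$

For $c\ge0$ a path can miss the trap, and we set $J_0(c)=0$. Comparison with these exact paths through (13) gives

$$J_0(c+\varepsilon^{3.7})\le J\le J_0(c-\varepsilon^{3.7}). \tag{15}$$

We now compute the feedback of $J$ on $c$. Let $w,\tilde w$ be two channels. We also allow $\tilde w=z$, with $\tilde J=0$ and $\tilde c=b$. Let $d_-$ and $d_+$ be the suprema of $|w-\tilde w|$ before and after $I$. In the integrated difference of the equations, the residuals contribute $O(\varepsilon^{3.8})$. The same bound holds for the contribution of the values on $I$ to the springs and to the other traps. By (7),

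$$d_-\lesssim\varepsilon^{0.4}d_-+\varepsilon d_++\varepsilon^{3.8},\qquad |w-\tilde w+J-\tilde J|\lesssim\varepsilon^{0.4}(d_-+d_+)+\varepsilon^{3.8}\ \text{ after }I.$$

Hence, everywhere after $I$,

$$w-\tilde w=-(J-\tilde J)(1+O(\varepsilon^{0.3}))+O(\varepsilon^{3.7}). \tag{16}$$

The spring term, integrated up to $Y-\rho$, samples these values over a length $a-2\rho$. All other terms up to that point are $\lesssim\varepsilon^{0.4}d_-+\varepsilon^{3.8}$. Therefore

$$c-\tilde c=-\kappa a\varepsilon(J-\tilde J)(1+O(\varepsilon^{0.3}))+O(\varepsilon^{3.7}). \tag{17}$$

If $b\le-\varepsilon^{3.2}$, then (17) with $\tilde w=z$ gives $c+\varepsilon^{3.7}\le b/2$ for every channel. In this range $|J_0'|\le C\varepsilon|b|^{-1/2}$. Equations (15) and (17) yield

$$|J-\tilde J|\le C\varepsilon^{0.4}|J-\tilde J|+C\varepsilon^{4.7}|b|^{-1/2}.$$

By (16), $\Omega\le C\varepsilon^{4.7}|b|^{-1/2}+C\varepsilon^{3.7}$. Its integral over this part of $\mathcal X$ is $O(\varepsilon^{5.6})$.

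If $b\ge-\varepsilon^{3.2}$, then (17) first gives $c\ge-C\varepsilon^{2.94}$. So $J\le2\varepsilon^2(1+O(\varepsilon^{0.4}))$ by (15), and consequently

$$\Omega\le(2+o(1))\varepsilon^2,\qquad c\ge b-b_0-O(\varepsilon^{3.3}). \tag{18}$$

For $b\ge b_0+\varepsilon^{3.2}$ this forces $J=0$ and $\Omega=O(\varepsilon^{3.7})$. The values of $b$ within $\varepsilon^{3.2}$ of $0$ or $b_0$ contribute $O(\varepsilon^{5.2})$ to $\int\Omega\,dX$. Up to $o(\varepsilon^5)$, both expectations in (11) therefore come from the window

$$\varepsilon^{3.2}\le b\le b_0-\varepsilon^{3.2}.$$

We show that both branches exist in this window. The channel $\overline w$ of the block without the trap is within $\lesssim\varepsilon^5$ of $z$, by (9). It clears the trap, so it remains a fixed point when the trap is restored. Thus $\overline w(L)\ge z(L)-o(\varepsilon^2)$.

For the other branch, modify $\Phi$ by prescribing $\chi$ to be the indicator of $[y_*,y_*+2\varepsilon]$, and let $\hat w$ be the least fixed point. It is within $\lesssim\varepsilon^2$ of $z$ by (8). The derivations of (14), (16) and (17) apply to it with $J=2\varepsilon^2$, and give $c\le-\varepsilon^{3.2}/2$. By (14), $h\le c+O(\varepsilon^{3.76})<-2\eta$ on the prescribed interval. The true force of the trap therefore equals the prescribed force there, and elsewhere it is nonpositive. So $\Phi\hat w\le\hat w$, which implies

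$$\underline w(L)\le\hat w(L)=z(L)-(2+o(1))\varepsilon^2.$$

Together with (18), this shows that $\Omega$ and $\overline w(L)-\underline w(L)$ both equal $(2+o(1))\varepsilon^2$ in the window.

The window events for different traps and sides are disjoint subsets of $G$, since in each of them exactly one margin is below $\varepsilon^{1.2}/2$. Each has conditional probability $(1+o(1))b_0/6$. The expected number of indices in cases (i) and (ii) tends to zero. By (4), the total probability of the windows is

$$(1+o(1))\,2nb_0\,\mathbb EL=(\phi_c+o(1))\varepsilon^3\,\mathbb EL.$$

This proves (11). ∎

We now join blocks together. Fix $0<\delta\le\min\{1/4,1/(2a)\}$, and define a long scale, a height scale and a distance by

$$\Lambda=\varepsilon^{-10},\qquad\sigma=\varepsilon^5\Lambda,\qquad \operatorname{dist}\big((y,x),(y',x')\big)=\frac{|y-y'|}{\Lambda}+\frac{|x-x'|}{\sigma}.$$

Choose a sign and a point $p$, which we take as the origin. Start a block at $p$, and start each later block at the point $(L,T^\pm)$ of the preceding one. The first block has no initial gap. We add to it the centers in $(-2,\ell]\times[-3,3]$ and treat it as grazing.

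Since $|T^\pm|\lesssim\varepsilon$, the traps of each block give the full force in its rectangle $[0,L+14a]\times[-1,1]$. By the strong Markov property of the Poisson process in $y$, the blocks after the first are independent copies of the block in Lemma 1.

Call $p$ *good* for the chosen sign if both of the following hold.

- (G1) All blocks starting in $[0,\Lambda]$ are regular, at most $\varepsilon^{1.8}\Lambda$ of them are grazing, and their origins $(y,x)$ satisfy $|x-\phi_\pm\varepsilon^5y|\le\delta\sigma$.
- (G2) Every square $U$ of a fixed unit grid contains at most $M(1+\operatorname{dist}(U,p))$ centers.

The probability of (G1) tends to one. For its first two requirements, use a union bound and Markov's inequality. For the third, the variables $T^\pm-L\,\mathbb ET^\pm/\mathbb EL$ are centered, with variance $\lesssim\varepsilon^2$. By Kolmogorov's inequality, their first $\Lambda$ partial sums are $\lesssim\varepsilon^{-4}\ll\sigma$ with probability tending to one. Lemma 1 supplies the mean slope. By stopping at the first violation, we also see that (G1) depends only on centers at bounded distance from $p$.

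Condition (G2) gives

$$|F^+(y,x)|\le CM(1+|y|/\Lambda+|x|/\sigma) \tag{19}$$

in coordinates centered at $p$ or at any of these block origins.

The next two lemmas carry an upper bound across a length $\Lambda$, at the cost of $\delta\Lambda$ beads.

**Lemma 2.** *Let the origin be good for the sign $+$. Suppose that all beads $j\le j_0$ start at $y\le-a$ and satisfy*

$$u_j\le0\ \text{ on }[-a,0],\qquad u_j\le e^{y/M}\ \text{ for }y\ge0. \tag{20}$$

*Then all beads $j\le j_0-\delta\Lambda$ satisfy (20) in coordinates centered at $(\Lambda,(\phi_++3\delta)\sigma)$.*

*Proof.* Assume (20) at the origin of one block. By (19), the right side of (3) at height $e^{y/M}/10$ is $\lesssim\varepsilon e^{y/M}$. This is less than the slope of that curve. So $u_j\le e^{y/M}/10$ for $j\le j_0-1$, and in particular $u_j\le1$ on $[0,L+15a]$.

Let $w_0$ be $0$ for $y\le0$ and $1$ for $y>0$. Define $w_m$ on $[0,L+14a]$ by equality in (3), with both neighbors replaced by $w_{m-1}$ and with $w_m(0)=0$. Elsewhere put $w_m=w_0$. Scalar comparison gives $u_j\le w_m$ on $[-a,L+15a]$ for $j\le j_0-1-m$.

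The $w_m$ decrease to a limit $w_\infty$. They solve (5) on the longer interval with residual $\varepsilon f+e_m$, where

$$e_m=\varepsilon\kappa\sum_\pm(w_{m-1}-w_m)(y\pm a)\ge0.$$

The proofs of (8)–(10) apply on this interval. For $d_m=\|w_m-w_\infty\|_\infty$, (8) gives $d_m\lesssim\varepsilon^2+\varepsilon d_{m-1}$, so $d_2\lesssim\varepsilon^2$.

In a grazing block, telescoping gives $\sum_{m\ge3}\|e_m\|_1\lesssim\varepsilon^3$. Some $m$ with $3\le m\le1/\varepsilon$ therefore has $\|e_m\|_1\lesssim\varepsilon^4$. By (10), this $w_m$ oscillates by $\lesssim\varepsilon^4$ on $[L-a,L+a]$, and it becomes a channel when continued as a constant beyond $L$. Hence $w_m\le T^+$ on $[L-a,L]$.

In a plain block, $w_\infty$ oscillates by $O(\varepsilon^5)$ on $[L-a,L+a]$. Continued in the same way, it is a channel with residual $\varepsilon f+O(\varepsilon^6)$. Now (9) gives $w_\infty(L)\le T^-+\varepsilon^5$ and $d_m\lesssim\varepsilon d_{m-1}+\eta$. Hence $w_6\le T^-+C\varepsilon^5\le T^+$ on $[L-a,L]$.

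In both cases (20) holds at the next block origin, because $L\le M$ and $|T^+|=o(1)$. The total number of beads discarded is at most

$$7(1+\Lambda/\ln v)+(1+1/\varepsilon)\varepsilon^{1.8}\Lambda=o(\Lambda).$$

Property (20) at the last block origin in $[0,\Lambda]$, together with (G1), gives the claim. ∎

**Lemma 3.** *Let the origin be good for the sign $-$, and let $x_j(0)\le-(|\phi_-|+1)\sigma$ for all $j$. Suppose that $u_j\le e^{j_0-j}$ on $[-a,0]$ for all $j$, wherever $u_j$ is defined. Then*

$$u_j(y)\le\phi_-\varepsilon^5y+2\delta\sigma+e^{j_0+\delta\Lambda-j}\qquad(-a\le y\le\Lambda).$$

*Proof.* We build a static barrier $W$ and then add a moving front. Put $W=0$ for $y\le0$. Continue it with the channels $\underline w$ of the blocks starting in $[0,\Lambda]$, up to their final point $(y_e,x_e)$. For $y>y_e$ put

$$W=x_e+\theta,\qquad\theta=\varepsilon^{\,5-(y-y_e)/(3a)}.$$

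Then, for $y>0$,

$$W'\ge\varepsilon\big[\kappa\Delta W+F^+(y,W)+f+\tfrac12\varepsilon^{9/2}\big], \tag{21}$$

and the only jump of $W$ is upward.

To verify (21) before $y_e$, use (10). Joining the pieces changes the spring force by $O(\varepsilon^{14/3})$, which the extra force $\varepsilon^{9/2}$ in $\Phi$ absorbs. After $y_e$ we have $W'=\theta\ln v/(3a)$, while the spring and drive terms are at most $C\theta$. No trap acts on $W$ before $y_e+14a$. Beyond that point $\theta\ge\varepsilon^{1/3}$, and $\varepsilon$ times the bound (19) is at most $\theta$.

Call the grazing blocks and the interval $[y_e,y_e+14a]$ *rough stretches*. In each plain block define

$$K(y)=CM+C\sum_i\frac1{|D_i(y)|+\eta},$$

with $D_i$ evaluated along $W$. Elsewhere put $K=CM$. We claim that for $\psi>0$,

$$W'+\varepsilon K\psi\ge\varepsilon[\kappa\Delta W+F^+(y,W+\psi)+f], \tag{22}$$

except possibly when $y$ is in a rough stretch and $\varepsilon^{15}<\psi<1$.

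For $\psi\ge1/2$, or for $y>y_e+14a$, this follows from (19) and the preceding estimates. For $\psi\le\varepsilon^{15}$ in a rough stretch, the force changes by $\lesssim\psi/\eta\le\varepsilon^5$, which the slack in (21) absorbs. In a plain block with $\psi<1/2$, the force of trap $i$ changes by at most $\psi$ unless $|D_i|\le C(\psi+\eta)$. In that event it changes by at most $C\min(1,\psi/\eta)\le C\psi/(|D_i|+\eta)$. This proves (22).

Put $Q(y)=\varepsilon\int_0^y(K+2\kappa)$ for $y\ge0$, and $Q=0$ for $y<0$. Summing (6) over dyadic values of $d$ shows that $Q$ increases by $\lesssim\varepsilon^{0.05}$ across any block. Define

$$\psi_j(t)=\exp[\,j_0-j+Q(y_j(t))+S(t)\,],$$

where $S$ is the following increasing step function, started from zero. Allow $j$ to be real, so that $\psi$ becomes a function of position and time. At each position it increases with time. The first time $\psi$ is at least $\varepsilon^{15}$ somewhere in a given rough stretch, increase $S$ by $M^2$. Several such jumps may occur at once.

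A rough stretch has length at most $M$, so after its jump $\psi\ge1$ throughout it. The exception in (22) therefore never occurs. Moreover,

$$Q(\Lambda)+\sup S\lesssim\varepsilon^{0.05}\Lambda+\varepsilon^{1.8}\Lambda,$$

so this sum is less than $\delta\Lambda$.

Between jumps, $\dot\psi_j=(K+2\kappa)\psi_j$ for $y_j>0$. Also $\psi_{j+1}+\psi_{j-1}-2\psi_j\le2\psi_j$. By (22), $W(y_j)+\psi_j$ is a supersolution in $y_j>0$, with only upward jumps. It dominates $x_j$ initially and on $[-a,0]$. On a bounded time interval it also dominates for all large $j$, because $W$ grows exponentially. Only finitely many beads remain, and $F^+$ is locally Lipschitz. Gronwall's inequality for $\sum_{y_j>0}(x_j-W(y_j)-\psi_j)_+$ shows that this sum vanishes. Now use (G1). ∎

It remains to get around points that are not good. From a given starting point, follow this rule. At a good point, step forward by $(\Lambda,(\phi_\pm+3\delta)\sigma)$. At any other point, step upward by $(0,\sigma)$. Upward steps preserve the bounds on the beads assumed in Lemmas 2 and 3, so either lemma can be iterated along the path. Let $B_k$ be the number of upward steps before the $(k+1)$st forward step.

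**Lemma 4.** *For large $v$, $\mathbb P(B_k\ge m)\le e^{-m}$ for all $k\ge0$ and all integers $m\ge\delta k$.*

*Proof.* Put $\beta=1+(1+1/\delta)\ln4$. Fix a sequence of $\nu$ steps, and let $N_1$ and $N_2$ count its $\nu$ departure points that violate (G1) and (G2). At most $C(1+R)$ of these points lie within distance $R$ of any location.

The events (G1) therefore split into a bounded number of independent families. Each fails with probability $o(1)$, so Hölder's inequality gives $\mathbb Ee^{2\beta N_1}\le2^\nu$.

A square with $N_U$ centers spoils (G2) for at most $CN_U/M\le N_U$ points. It spoils none unless $N_U>M(1+\operatorname{dist}(U,p))$ for some point $p$ of the path. The $N_U$ are independent Poisson variables, and $\mathbb E[e^{2\beta N_U};N_U>x]\le Ce^{-x}$. Hence

$$\mathbb Ee^{2\beta N_2}\le\exp\Big(C\sum_p\sum_Ue^{-M(1+\operatorname{dist}(U,p))}\Big)\le\exp(C\nu\Lambda\sigma e^{-M})\le2^\nu.$$

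By the Cauchy–Schwarz inequality, $\mathbb Ee^{\beta(N_1+N_2)}\le2^\nu$. If $B_k\ge m$, one of the $2^{k+m}$ sequences of length $k+m$ has at least $m$ bad departure points. This has probability at most $4^{k+m}e^{-\beta m}\le e^{-m}$. ∎

*Proof of the Theorem.* Let the integer $R$ bound the initial data. Call $h_0=R+(|\phi_-|+1)\sigma$ the floor, and call the line $y=k\Lambda$ column $k$.

Lemma 3 can be started at any good point $p=(y_p,x_p)$ on or above the floor, with $j_0=y_p/a$. Indeed, by (19),

$$x_p+e^{CMt}\cosh[(j-j_0)/2]$$

is a supersolution that dominates the initial data and the beads with large $|j|$. A bead at $y_j\le y_p$ has $t\le\varepsilon a(j_0-j)$. Its height is therefore at most $x_p+e^{j_0-j}$, as required.

First let $\phi<\phi_c$, and choose $\delta$ with $\phi_-+4\delta<0$. Run the path for the sign $-$ from the floor in column $-k$, resetting it to the floor whenever a forward step ends below it. By considering the last reset, we see that its good point in column $0$ has height at most

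$$\Xi=h_0+\sigma\sup_{m\ge0}\big(B_m^{(m)}-\delta m\big).$$

Here $B^{(m)}$ refers to the path without resets started on the floor in column $-m$. The variable $\Xi$ does not depend on $k$, and it has an exponential tail by Lemma 4. For $0\le y\le\Lambda$, Lemma 3 gives

$$u_j(y)\le\Xi+C\sigma+\exp[-k\Lambda/a+\delta(k+1)\Lambda-j].$$

The last term vanishes as $k\to\infty$. Stationarity and the Borel–Cantelli lemma now give, almost surely,

$$u_j(y)\le A\ln(2+|y|)\qquad\text{for all }j,y. \tag{23}$$

Together with its reflection, this proves (a).

Next let $\phi\ge\phi_c$, and fix $j$. Put $k'=\lceil3a\delta k\rceil$. Start the same path on the floor in column $-k'$. It never falls below the floor. By Lemma 4 and Borel–Cantelli, for all large $k$ its good point in column $k$ has height at most $h_0+(\phi_-+4\delta)(k+k')\sigma$. The exponential term in Lemma 3 tends to zero, since $-k'/a+\delta(k+k'+1)\to-\infty$. Bead $j$ reaches column $k$ at a time $t$ with $k\sigma/t\to\varepsilon^4$. Therefore

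$$\limsup_{t\to\infty}x_j(t)/t\le(\phi-\phi_c+O(\delta))\varepsilon^4. \tag{24}$$

Finally let $\phi\le-\phi_c$, and take $3a\delta<1$. Start the path for the sign $+$ in column $k'$, at height $\delta k\sigma$. For large $k$, (23) implies (20) at this point, with $j_0=k'\Lambda/a-1$. Lemma 2 carries (20) to column $k$ for all beads of index at most $k'\Lambda/a-1-\delta k\Lambda$. These include any fixed $j$ once $k$ is large. By Lemma 4, the height reached is eventually at most $\delta k\sigma+(\phi_++4\delta)(k-k')\sigma$. Between columns $k$ and $k+1$, (20) adds only a constant independent of $k$. Therefore

$$\limsup_{t\to\infty}x_j(t)/t\le(\phi+\phi_c+O(\delta))\varepsilon^4. \tag{25}$$

The constants in $O(\delta)$ depend only on $a$, $\phi$ and $\phi_c$. For small enough $\delta$, (24) and the reflection of (25) give (b). The last statement of the Theorem follows from the remark after (3). ∎

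In conclusion, we have proved that an infinite string sliding rapidly over random parabolic traps has a nonzero transverse threshold, given asymptotically by Eq. (2). This establishes the barrier observed in Ref. [4] within the transverse model (1). Its ultimate decay is $v^{-4}$, much faster than either the fitted power $2/3$ or the collective pinning estimate. Above threshold the barriers used in the proof have mean slope $(f-f_c)/\gamma v$ and are bounded by fronts that travel at nearly the sliding speed. This is consistent with the tilted segments and running kinks seen in Ref. [4], although we prove nothing about individual kinks.

The result is asymptotic and holds at zero temperature. It does not exclude an effective exponent near $2/3$ at the moderate drives that were simulated, and it does not resolve the velocity at a distance $o(f_c)$ from threshold. Since the force at a grazing contact is almost purely transverse, we expect Eq. (2) to survive when longitudinal displacements are restored. The comparison principle is lost in that model, and the extension remains open.

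---

[1] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996); P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[2] K. Moon, R. T. Scalettar, and G. T. Zimányi, Phys. Rev. Lett. **77**, 2778 (1996); C. J. Olson and C. Reichhardt, Phys. Rev. B **61**, R3811 (2000).

[3] H. Fangohr, P. A. J. de Groot, and S. J. Cox, Phys. Rev. B **63**, 064501 (2001).

[4] C. Reichhardt and C. J. Olson, arXiv:cond-mat/0103105; Phys. Rev. B **65**, 094301 (2002).

[5] L. Radzihovsky and J. Toner, Phys. Rev. Lett. **81**, 3711 (1998).

[6] N. Dirr, P. W. Dondl, and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011); P. Dondl, M. Jesenko, and M. Scheutzow, arXiv:2002.00800.

[7] T. Bodineau and A. Teixeira, Commun. Math. Phys. **334**, 843 (2015); P. W. Dondl and M. Scheutzow, arXiv:1407.7379.

[8] J. Fischer and J. Ingmanns, arXiv:2611.32724.

[9] L. Courte, P. Dondl, and M. Ortiz, Arch. Ration. Mech. Anal. **244**, 317 (2022).

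[10] R. Labusch, Cryst. Lattice Defects **1**, 1 (1969).

[11] A. U. Thomann, V. B. Geshkenbein, and G. Blatter, arXiv:1110.4247.

[12] L.-H. Tang, M. Kardar, and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995).
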